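\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Mtz}{M_\Lambda^1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}

\title[The embedding theorem for M\"untz spaces]{A short proof of the embedding theorem for quasilacunary M\"untz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalendar, Fricain and Timotin proved that the M\"untz space $\Mtz$ embeds boundedly in $L^1(\mu)$ whenever $\Lambda$ is quasilacunary and $\mu$ is sublinear. We obtain their theorem by applying the residue theorem and the Poisson formula to rational functions. No result from the theory of M\"untz spaces is needed.
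\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda=(\lambda_n)_{n\ge1}$ be an increasing sequence of positive numbers with $\sum 1/\lambda_n<\infty$. By M\"untz's theorem, the monomials $x^{\lambda_n}$ generate a proper closed subspace $\Mtz$ of $L^1([0,1])$; see \cite{be95,gl05} for the general theory. Chalendar, Fricain and Timotin \cite{cft} studied the measures $\mu$ for which $\Mtz\subset L^1(\mu)$. Their main result \cite[Theorem~5.5]{cft} is that the condition $\mu([1-\eps,1])=O(\eps)$ is sufficient when $\Lambda$ is quasilacunary.

Their proof cuts $\Lambda$ into blocks and quotes three results from \cite{gl05}. The principal one, an extension of the Gurariy--Macaev theorem, identifies $\Mtz$ with the $\ell^1$-sum of the spaces spanned by the blocks \cite[Theorem~9.3.3]{gl05}. The other two, Newman's inequality and a pointwise decay estimate, are used inside each block. For lacunary sequences the embedding theorem was extended to $L^2$ by Noor and Timotin \cite{nt} and to $L^p$ by Gaillard and Lef\`evre \cite{gale}, who also deduce the lacunary $L^1$ case quickly from the Gurariy--Macaev theorem. Latocca and Munnier \cite{lm1,lm2} treat quasilacunary sequences in weighted $L^p$ spaces, again by means of the three results above. All the proofs that we know thus depend on the $\ell^p$ structure of the M\"untz space.

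The purpose of this note is to prove the theorem, for all quasilacunary sequences, without any of these tools. We show directly that the variation of $(1-x)f(x)$ is at most a constant times $\|f\|_1$. After a quadratic change of variable, the Mellin transform of $(1-x)f(x)$ is a rational function $R$. The integral of $|zR(z)|$ over the imaginary axis is at most $\|f\|_1$, while its integral over the sides of a sector containing the positive poles controls the variation. To compare the two integrals we remove these poles with a Blaschke product. Quasilacunarity is used only to bound this product from below.

The devices employed are classical. Blaschke products and contour integrals appear in Schwartz's work on exponential sums \cite{sch}, in Newman's proof of his inequality \cite{new}, and in the complex-variable approach to the high indices theorem (see Hal\'asz \cite{hal}). The comparison of the two integrals is an inequality of the type due to Fej\'er and Riesz \cite{fr} and Gabriel \cite{gab}, and we prove the case that we need. What we believe to be new is their combination into a direct proof of the embedding theorem.

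Section~2 fixes the notation and reduces the problem to the estimate of the variation. Section~3 contains the proof of the theorem, followed by the two corollaries drawn from it in \cite{cft}.

\section{Sublinear measures}

A \emph{M\"untz polynomial} is a finite linear combination, with complex coefficients, of the functions $x^{\lambda_n}$. We write $\|\cdot\|_1$ for the norm of $L^1([0,1])$ and put $J_\eps=[1-\eps,1]$. All measures are finite positive Borel measures on $[0,1]$. The terminology is that of \cite{cft}.

\begin{Def}
We say that $\mu$ is \emph{$\Lambda$-embedding} if $\|f\|_{L^1(\mu)}\le C\|f\|_1$ for some constant $C$ and all M\"untz polynomials $f$. We say that $\mu$ is \emph{sublinear} if
\[
\|\mu\|_S:=\sup_{0<\eps<1}\frac{\mu(J_\eps)}{\eps}<\infty,
\]
and \emph{vanishing sublinear} if moreover $\mu(J_\eps)/\eps\to0$ as $\eps\to0$.
\end{Def}

The measure enters the proof only through the following variant of the integration by parts in \cite[Lemma~2.2]{cft}.

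\begin{lemma}\label{le:fubini}
Let $\mu$ be sublinear, let $f$ be a M\"untz polynomial, and put $u(x)=(1-x)f(x)$. Then
\[
\|f\|_{L^1(\mu)}\le\|\mu\|_S\big(\|f\|_1+\|u'\|_1\big).
\]
\end{lemma}

\begin{proof}
Since $f$ is absolutely continuous and $f(0)=0$, we have $|f(x)|\le\int_0^x|f'(t)|\,dt$. By Fubini's theorem,
\[
\int_{[0,1]}|f|\,d\mu\le\int_0^1|f'(t)|\,\mu([t,1])\,dt
\le\|\mu\|_S\int_0^1(1-t)|f'(t)|\,dt,
\]
and $(1-t)f'(t)=f(t)+u'(t)$.
\end{proof}

\section{Quasilacunary sequences}

From now on $\Lambda$ is \emph{quasilacunary}: there are $q>1$, an integer $N$, and indices $n_1<n_2<\cdots$ such that $n_{k+1}-n_k\le N$ and $\lambda_{n_{k+1}}\ge q\lambda_{n_k}$ for all $k$. We may take $N\ge n_1$. Any $2N$ consecutive indices then include two of the $n_k$, so $\lambda_{n+2N}\ge q\lambda_n$ for all $n$. Summing two geometric series in each residue class modulo $2N$, we get
\[
\sum_{n\ge1}\min\Big\{\frac{\rho}{\sqrt{\lambda_n}},\frac{\sqrt{\lambda_n}}{\rho}\Big\}
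\le\frac{4N}{1-q^{-1/2}}\qquad(\rho>0).
\]
Consider the set
\[
P=\big\{\sqrt{\lambda_n+1}:n\ge1\big\}\cup\big\{\sqrt{\lambda_n+2}:n\ge1\big\}.
\]
The ratios of $\lambda_n+1$ and $\lambda_n+2$ to $\lambda_n$ lie in $[1,1+2/\lambda_1]$, and therefore
\begin{equation}\label{eq:D}
D:=\sup_{\rho>0}\sum_{\beta\in P}\min\Big\{\frac\rho\beta,\frac\beta\rho\Big\}<\infty.
\end{equation}

The set $P$ lies in the sector $\Omega=\{1+re^{i\theta}:r>0,\ |\theta|<\pi/6\}$. We denote by $\Gamma$ the positively oriented boundary of $\Omega$, which consists of the two rays $z=1+re^{\pm i\pi/6}$, $r\ge0$.

\begin{lemma}\label{le:blaschke}
There is a constant $K$, depending only on $\Lambda$, such that
\[
\prod_{\beta\in E}\Big|\frac{z+\beta}{z-\beta}\Big|\le K
\]
for all finite sets $E\subset P$ and all $z\in\Gamma$.
\end{lemma}

\begin{proof}
Put $a=\sqrt{\lambda_1+1}-1>0$ and $A=2(1+1/a)$. Let $z=1+re^{\pm i\pi/6}$ and $\beta\in P$. Since $\sin(\pi/6)=1/2$, we have $|z-\beta|\ge\frac12\max\{r,\beta-1\}$. As $\beta-1\ge a$, it follows that
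\[
\max\{|z|,\beta\}\le1+\max\{r,\beta-1\}\le A|z-\beta|.
\]
The triangle inequality now gives
\[
\Big|\frac{z+\beta}{z-\beta}\Big|\le1+\frac{2\min\{|z|,\beta\}}{|z-\beta|}
\le1+2A\min\Big\{\frac{|z|}{\beta},\frac{\beta}{|z|}\Big\}.
\]
By \eqref{eq:D}, we may take $K=e^{2AD}$.
\end{proof}

\begin{lemma}\label{le:transfer}
If $E\subset P$ is finite and $R(z)=\sum_{\beta\in E}c_\beta/(z^2-\beta^2)$, with $c_\beta\in\mathbb C$, then
\[
\int_\Gamma|zR(z)|\,|dz|\le2K\int_\RR|yR(iy)|\,dy.
\]
\end{lemma}

\begin{proof}
The rational function
\[
G(z)=z^2R(z)\prod_{\beta\in E}\frac{z-\beta}{z+\beta}
\]
has no pole in the closed right half-plane or at infinity. Hence it is given by the Poisson formula
\[
G(z)=\frac1\pi\int_\RR\frac{\re z}{|z-iy|^2}\,G(iy)\,dy\qquad(\re z>0).
\]
Since $|G(iy)|=y^2|R(iy)|$ and $\re z\le|z|$, Lemma~\ref{le:blaschke} yields
\begin{equation}\label{eq:poisson}
|zR(z)|\le K\frac{|G(z)|}{|z|}\le\frac K\pi\int_\RR\frac{y^2|R(iy)|}{|z-iy|^2}\,dy\qquad(z\in\Gamma).
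\end{equation}
For $z=1+re^{\pm i\pi/6}$ we have $|z-iy|^2\ge r^2-r|y|+y^2\ge\frac12(r^2+y^2)$, so that
\[
\int_\Gamma\frac{|dz|}{|z-iy|^2}\le4\int_0^\infty\frac{dr}{r^2+y^2}=\frac{2\pi}{|y|}\qquad(y\ne0).
\]
It remains to integrate \eqref{eq:poisson} over $\Gamma$.
\end{proof}

We can now prove the embedding theorem.

\begin{theorem}[{\cite[Theorem~5.5]{cft}}]\label{th:main}
Let $\Lambda$ be quasilacunary and $\mu$ sublinear. Then $\mu$ is $\Lambda$-embedding. More precisely, every M\"untz polynomial $f$ satisfies
\[
\|f\|_{L^1(\mu)}\le\Big(1+\frac{4K}\pi\Big)\|\mu\|_S\|f\|_1.
\]
\end{theorem}

\begin{proof}
The exponents of $u(x)=(1-x)f(x)$ are of the form $\lambda_n$ or $\lambda_n+1$. Thus $u(x)=\sum_{\beta\in E}c_\beta x^{\beta^2-1}$ for some finite set $E\subset P$. Put
\[
R(z)=\sum_{\beta\in E}\frac{c_\beta}{z^2-\beta^2}.
\]
For real $y$ we have $R(iy)=-\int_0^1u(x)x^{y^2}\,dx$. If $0<x<1$, then $\int_\RR|y|x^{y^2}\,dy=1/\log(1/x)\le1/(1-x)$. Therefore
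\begin{equation}\label{eq:axis}
\int_\RR|yR(iy)|\,dy\le\int_0^1\frac{|u(x)|}{1-x}\,dx=\|f\|_1.
\end{equation}

For $z\in\overline\Omega\setminus\{1\}$, both $z-1$ and $z+1$ have argument in $[-\pi/6,\pi/6]$, so $w=z^2-1$ satisfies $\re w\ge|w|/2>0$. In particular, for fixed $x\in(0,1)$, the function $x^w$ decays exponentially as $z\to\infty$ in $\overline\Omega$. In $\Omega$, the function $zR(z)$ has at most simple poles, at the points $\beta\in E$, with residues $c_\beta/2$. The residue theorem thus gives
\[
u'(x)=\sum_{\beta\in E}c_\beta(\beta^2-1)x^{\beta^2-2}
=\frac1{\pi i}\int_\Gamma zR(z)\,w\,x^{w-1}\,dz .
\]
Now $\int_0^1|wx^{w-1}|\,dx=|w|/\re w\le2$. Integrating in $x$, and then using Lemma~\ref{le:transfer} and \eqref{eq:axis}, we obtain
\begin{equation}\label{eq:variation}
\|u'\|_1\le\frac2\pi\int_\Gamma|zR(z)|\,|dz|\le\frac{4K}\pi\|f\|_1.
\end{equation}
Lemma~\ref{le:fubini} completes the proof.
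\end{proof}

\begin{Rem}
Since $u(0)=0$, inequality \eqref{eq:variation} implies that $(1-x)|f(x)|\le\frac{4K}{\pi}\|f\|_1$. A sequence of M\"untz polynomials converging in $\Mtz$ therefore converges locally uniformly on $[0,1)$, to a continuous representative of its limit. A sublinear measure has no mass at $1$, so by Fatou's lemma the inequality of Theorem~\ref{th:main} holds for all $f\in\Mtz$, with this choice of representative.
\end{Rem}

For completeness we also derive \cite[Corollaries~5.6 and~5.7]{cft}. As in that paper, the first is obtained by testing on monomials and the second by truncating the measure.

\begin{corollary}
Suppose in addition that $\sup_k\lambda_{n_{k+1}}/\lambda_{n_k}<\infty$. Then the $\Lambda$-embedding measures are exactly the sublinear ones.
\end{corollary}

\begin{proof}
One implication is Theorem~\ref{th:main}. For the other, let $\mu$ be $\Lambda$-embedding with constant $C$, and note that $M=\sup_n\lambda_{n+1}/\lambda_n$ is finite. Given $0<\eps\le\min\{1/2,1/\lambda_1\}$, choose $n$ with $\lambda_n\le1/\eps<\lambda_{n+1}$. On $J_\eps$ we have $x^{\lambda_n}\ge(1-\eps)^{1/\eps}\ge1/4$, whence
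\[
\mu(J_\eps)\le4\int_{[0,1]}x^{\lambda_n}\,d\mu\le\frac{4C}{\lambda_n}\le4CM\eps.
\]
Since $\mu$ is finite, it is sublinear.
\end{proof}

\begin{corollary}
For quasilacunary $\Lambda$ and vanishing sublinear $\mu$, the inclusion $\Mtz\subset L^1(\mu)$ is compact.
\end{corollary}

\begin{proof}
By density, it suffices to show that any sequence of M\"untz polynomials $f_j$ with $\|f_j\|_1\le1$ has a subsequence that is Cauchy in $L^1(\mu)$. By \eqref{eq:variation}, the functions $(1-x)f_j(x)$ are uniformly bounded and have uniformly bounded variation. Helly's selection theorem allows us to assume that $(f_j)$ converges at every point of $[0,1)$.

Fix $\delta\in(0,1)$ and let $\mu_\delta$ be the restriction of $\mu$ to $J_\delta$. Dominated convergence on $[0,1-\delta)$ and Theorem~\ref{th:main} for $\mu_\delta$ give
\[
\limsup_{j,l\to\infty}\|f_j-f_l\|_{L^1(\mu)}\le2\Big(1+\frac{4K}\pi\Big)\|\mu_\delta\|_S .
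\]
Finally, $\|\mu_\delta\|_S=\sup_{0<\eps\le\delta}\mu(J_\eps)/\eps$ tends to $0$ with $\delta$.
\end{proof}

\end{document}
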